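\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\NSf}{\operatorname{NS_{\mathrm{f}}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\numberwithin{equation}{section}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short proof of the existence of stable sheaves on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion, due to Kim, Yoshioka, Hauzer and
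Nuer, for a primitive Mukai vector on an unnodal Enriques surface to come
from a stable sheaf. The proof is one induction on the rank, in which copies
of $\cO_X$ and $\cO_X(K_X)$ are added to or removed from a sheaf. No
Fourier-Mukai transform is used.
\end{abstract}

\maketitle

\section{Introduction}

The invariants of stable sheaves on an Enriques surface were determined in
several stages. Kim \cite{Kim} dealt with rank 2, and Yoshioka
\cite{Y:twist1} with odd rank. Hauzer \cite{Hauzer} brought every even rank
down to 2 or 4, and Nuer \cite{N} completed the picture by constructing
bundles of rank 4. Yoshioka \cite{Y:note} then found a reduction which avoids
rank 4, and stated the result in the following form. The aim of this note is
to prove it by simpler means.

\begin{thm}[{\cite[Thm.~1.1]{Y:note}}]\label{thm:main}
Let $X$ be a complex Enriques surface which is unnodal, that is, contains no
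smooth rational curve. Take $L \in \NS(X)$ and integers $r \geq 0$ and $s$ of
the same parity, with $\gcd(r,c_1(L),\frac{r-s}{2})=1$. If $r=0$, suppose
that $L$ is a non-zero effective class. For a general polarization $H$, the
stack $\cM_H(r,L,-\frac{s}{2})$ of semi-stable sheaves of rank $r$,
determinant $L$ and Euler characteristic $\frac{r-s}{2}$ is non-empty exactly
in the following cases:
\begin{enumerate}
\item[(i)] $\gcd(r,c_1(L),s)=1$ and $(L^2)+rs \geq -1$;
\item[(ii)] $\gcd(r,c_1(L),s)=2$ and $(L^2)+rs \geq 2$;
\item[(iii)] $\gcd(r,c_1(L),s)=2$, $(L^2)+rs=0$ and
$L \equiv \frac{r}{2}K_X \mod 2$.
\end{enumerate}
\end{thm}

The only property of a general $H$ that we use is that the semi-stable
sheaves in question are stable. It is needed only for the necessity of the
conditions when $r>0$.

For comparison, let us recall the proof in \cite{Y:note}. The virtual Hodge
polynomial of the stack is independent of a general $H$, and it is preserved
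by a Fourier-Mukai transform, the $(-1)$-reflection of \cite{Y:twist1}. A
lattice computation then leads to rank 1 or 2. It branches according to the
parity of $r$, the residues of $r$ and $s$ modulo 4, and the residue of
$c_1(L)$ modulo $r$. Rank 2 is settled by Kim's results, or else by a
relative Fourier-Mukai transform along an elliptic fibration together with a
dimension estimate. The relative transform is used again in rank 0.

Of these tools we keep only the independence of the polarization, and we
prove it in the Appendix. Our argument rests on the following observation.
Suppose that $(L^2)<0$ and $\gcd(c_1(L),\frac{r+s}{2})=1$. Then, for a
suitable twisted stability, a stable sheaf is an extension
$$
0 \to G \to E \to \cO_X^{\oplus i} \oplus \cO_X(K_X)^{\oplus j} \to 0,
$$
and $i$, $j$ can be changed freely between $0$ and $h^1(G)$ (Proposition
\ref{prop:ext}). Unless $r$ divides $c_1(L)$, tensoring by a line bundle
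achieves these hypotheses together with $(L^2) \geq -r^2$, and one change of
$(i,j)$ then relates the problem to a smaller rank. If $r$ divides $c_1(L)$,
we write the sheaves down. Since a single line bundle may be added, odd and
even ranks are treated together, and no existence result in rank 2 or 4 is
needed as an input. Rank 0 is treated directly.

Several ingredients are borrowed. The independence of the polarization is due
to Yoshioka (\cite{Y:chamber}, \cite[Prop.~2.3]{Y:note}); our proof of it
combines the logarithm of Joyce \cite{Joyce} with the twisting of Matsuki and
Wentworth \cite{MW}. On the level of invariants, Proposition
\ref{prop:ext}~(1) is the $(-1)$-reflection up to duality, and the choice of
$H$ orthogonal to $L$ comes from \cite{Y:twist1}. Realizing a reflection by
subspaces of complementary dimension goes back to Markman \cite{Markman} and
Yoshioka \cite{Y:refl} on K3 surfaces. The stability of an extension near a
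wall is a familiar argument; see \cite[Sect.~3.1]{LZ}, and \cite{NY} for
wall-crossing on Enriques surfaces. Isotropic classes are used to normalize
$c_1$ in \cite{Y:twist1}, \cite{Hauzer}, \cite{N} and \cite{Y:note}. What we
add is the use of the coprimality condition to control the Jordan-H\"older
factors, and the induction which it makes possible.

We do not reprove the equalities of Hodge polynomials in \cite{Y:note}. Nor
do we revisit nodal surfaces, which are treated in \cite[Sect.~3]{Y:note} as
an application of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Notation and some tools}

We refer to \cite[Ch.~VIII]{BHPV} for Enriques surfaces and to \cite{HL} for
semi-stable sheaves. We write $\cO=\cO_X$ and $K=K_X$. Then
$H^1(\cO)=H^1(\cO(K))=0$, and $K$ is the only non-zero torsion element of
$\NS(X)=\Pic(X)$. In particular $K \notin 2\NS(X)$. The lattice
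$\NSf(X):=\NS(X)/\ZZ K$ is isomorphic to $U \oplus E_8(-1)$, and $c_1$ always
denotes a class in $\NSf(X)$. As $X$ is unnodal, every curve has non-negative
square. By Nakai's criterion, a class of positive square is therefore ample
up to sign. So a class of negative square is orthogonal to some ample class.

We record the invariants of a sheaf $E$ by its \emph{class}
$$
v(E):=[\rk E,\det E,\chi(E)] \in \ZZ \oplus \NS(X) \oplus \ZZ.
$$
Thus the Mukai vector $(r,L,-\frac{s}{2})$ becomes $[r,L,\chi]$ with
$s=r-2\chi$. We set $e_0:=v(\cO)=[1,0,1]$ and $e_1:=v(\cO(K))=[1,K,1]$. By
the Riemann-Roch theorem, $-\chi(E,E')=\langle v(E),v(E') \rangle$ for the
symmetric pairing
$$
\langle [r,L,\chi],[r',L',\chi'] \rangle:=(L,L')+rr'-r\chi'-r'\chi.
$$
For $v=[r,L,\chi]$ we have $\langle v^2 \rangle=(L^2)+rs$, and the
discriminant is
$$
\Delta(v):=\langle v^2 \rangle+r^2=(L^2)+2r(r-\chi).
$$
We call $v$ \emph{primitive} if $\gcd(r,c_1(L),\chi)=1$.

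Let $H$ be an ample $\QQ$-divisor and $\alpha \in \NS(X)_\QQ$. For $r>0$ we
set
$$
\mu_H(v):=\frac{(H,L)}{r}, \qquad \nu_\alpha(v):=\frac{\chi+(\alpha,L)}{r}.
$$
By a \emph{saturated} subsheaf we mean a non-zero proper subsheaf with
torsion free quotient. A torsion free sheaf $E$ is
\emph{$(H,\alpha)$-semi-stable} if
$(\mu_H(F),\nu_\alpha(F)) \leq (\mu_H(E),\nu_\alpha(E))$ in the lexicographic
order for all saturated $F \subset E$. It is \emph{$(H,\alpha)$-stable} if
all these inequalities are strict. This is the twisted stability of
\cite{MW}. It is Gieseker stability for $\alpha=0$, and has the same formal
properties in general: semi-stability is open in families, Harder-Narasimhan
filtrations exist, and the semi-stable sheaves with given
$(\mu_H,\nu_\alpha)$ form an abelian category of finite length, whose simple
objects are the stable sheaves. If $E$ is $(H,\alpha)$-stable, then $E(D)$ is
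$(H,\alpha-D)$-stable.

We use two inequalities. A $\mu_H$-semi-stable sheaf satisfies Bogomolov's
inequality $\Delta \geq 0$. An $(H,\alpha)$-stable sheaf $E$ satisfies, by
Serre duality,
\begin{equation}\label{eq:-2}
\langle v(E)^2 \rangle \geq -\dim\Hom(E,E)-\dim\Hom(E,E(K)) \geq -2.
\end{equation}

\begin{defn}
Let $v=[r,L,\chi]$ be a class.
\begin{enumerate}
\item[(1)] $v$ is \emph{realizable} if $r>0$ and $v$ is the class of an
$(H,\alpha)$-stable sheaf for some $(H,\alpha)$.
\item[(2)] A primitive $v$ is \emph{admissible} if
$\langle v^2 \rangle \geq -1$ and the following holds: if
$\langle v^2 \rangle=0$, $2 \mid r$ and $2 \mid c_1(L)$, then
$L-\frac{r}{2}K \in 2\NS(X)$.
\end{enumerate}
\end{defn}

For a primitive $v$, the number $\gcd(r,c_1(L),s)$ divides 2. It equals 2
exactly when $2 \mid r$ and $2 \mid c_1(L)$, and then
$4 \mid \langle v^2 \rangle$. So $v$ is admissible if and only if one of (i),
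(ii), (iii) holds. The \emph{twist} by $D \in \NS(X)$, that is,
$v(E) \mapsto v(E(D))$, replaces $L$ by $L+rD$. It preserves
$\langle v^2 \rangle$, primitivity, realizability and admissibility.

Fix a class $v$ of rank $r>0$. Let $S_H(v)$ be the set of classes $v(F)$,
where $F$ is a saturated subsheaf of a $\mu_H$-semi-stable sheaf of class $v$
and $\mu_H(F)=\mu_H(v)$. For a class $w$ of positive rank we set
$$
\delta(w):=\frac{c_1(w)}{\rk w}-\frac{c_1(v)}{r}.
$$
The next lemma is the usual local finiteness of walls
(cf.\ \cite[Sect.~4.C]{HL}).

\begin{lem}\label{lem:finite}
If $H$ runs over the rational points of a closed segment in the ample cone,
then the union of the sets $S_H(v)$ is finite.
\end{lem}

\begin{proof}
For $w \in S_H(v)$ of rank $r_1$, we have
$$
\frac{\Delta(v)}{r}=\frac{\Delta(w)}{r_1}+\frac{\Delta(v-w)}{r-r_1}
+\frac{rr_1}{r-r_1}\bigl(-(\delta(w)^2)\bigr).
$$
By Bogomolov's inequality and the Hodge index theorem, the three terms on the
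right are non-negative, hence bounded. The intersection form is negative
definite on $H^\perp$, uniformly along the segment. This leaves finitely many
values of $\delta(w)$ and $\Delta(w)$, and so of $w$.
\end{proof}

For a $\mu_H$-semi-stable sheaf of class $v$, only subsheaves with class in
$S_H(v)$ matter for $(H,\alpha)$-stability. Hence, for sheaves of class $v$
and for $\beta$ close to $\alpha$, $(H,\alpha)$-stability implies
$(H,\beta)$-stability, and $(H,\beta)$-semi-stability implies
$(H,\alpha)$-semi-stability. We call $\alpha$ \emph{general} for $v$ and $H$
if $\nu_\alpha(w) \ne \nu_\alpha(v)$ for all $w \in S_H(v)$. Semi-stable
sheaves of class $v$ are then stable. If $v$ is primitive, no
$w \in S_H(v)$ is numerically proportional to $v$, so this condition excludes
only finitely many affine hyperplanes.

\begin{prop}\label{prop:indep}
Let $v$ be primitive and realizable, and let $H$ be any ample $\QQ$-divisor.
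Then $v$ is the class of an $(H,\alpha)$-stable sheaf for every general
$\alpha$, and hence of an $(H,\alpha)$-semi-stable sheaf for every $\alpha$.
\end{prop}

The proof is given in the Appendix. By this proposition, the case $r>0$ of
Theorem \ref{thm:main} follows from the next statement.

\begin{thm}\label{thm:positive}
A primitive class of positive rank is realizable if and only if it is
admissible.
\end{thm}

\subsection{Extensions by $\cO$ and $\cO(K)$}

\begin{prop}\label{prop:ext}
Let $v=[r,L,\chi]$ be a realizable class such that
\begin{equation}\label{eq:hyp}
(L^2)<0, \qquad \gcd(c_1(L),r-\chi)=1.
\end{equation}
\begin{enumerate}
\item[(1)] The class $v-\chi(e_0+e_1)$ is realizable. In particular its rank
$r-2\chi$ is positive.
\item[(2)] If $\chi<0$, then $v+e_0$ and $v+e_1$ are realizable.
\end{enumerate}
\end{prop}

\begin{proof}
We first choose the stability. Take an ample $H$ with $(H,L)=0$. For a class
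$w$ we set
$$
\lambda(w):=(c_1(w),\ \rk w-\chi(w)) \in \NSf(X) \oplus \ZZ.
$$
The equation $\nu_\alpha(w)=1$ reads $(\alpha,c_1(w))=\rk w-\chi(w)$. For
$w=v$ it defines an affine hyperplane $A \subset \NS(X)_\QQ$. For another
$w$, it holds on all of $A$ only if $\lambda(w) \in \QQ\lambda(v)$. In that
case $\lambda(w) \in \ZZ\lambda(v)$, because $\lambda(v)$ is primitive by
\eqref{eq:hyp}. Since $S_H(v)$ is finite, we can fix $\alpha \in A$ such that
\begin{equation}\label{eq:integral}
w \in S_H(v),\ \nu_\alpha(w)=1 \ \Longrightarrow\
\lambda(w) \in \ZZ\lambda(v).
\end{equation}
Let $\cC$ be the category of $(H,\alpha)$-semi-stable sheaves with
$(\mu_H,\nu_\alpha)=(0,1)$. It contains $\cO$ and $\cO(K)$ as simple objects.

Take a general $\beta$ close to $\alpha$ with $\nu_\beta(v)<1$. By
Proposition \ref{prop:indep}, there is an $(H,\beta)$-stable sheaf $E$ of
class $v$. It belongs to $\cC$. Since
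$\nu_\beta(\cO)=\nu_\beta(\cO(K))=1$, it satisfies
\begin{equation}\label{eq:nohom}
\Hom(\cO,E)=\Hom(\cO(K),E)=0.
\end{equation}

We next determine the Jordan-H\"older factors of $E$ in $\cC$. By
\eqref{eq:integral}, each factor $F$ has $\lambda(F)=x\lambda(v)$ for an
integer $x$, and these integers add up to 1. From $\Delta(v) \geq 0$ and
$(L^2)<0$ we get $r-\chi>0$. So the inequality
$$
0 \leq \Delta(F)=x^2(L^2)+2x(r-\chi)\rk F
$$
forces $x \geq 0$. If $x=0$, then $\langle v(F)^2 \rangle=-(\rk F)^2$, and
$\rk F=1$ by \eqref{eq:-2}. As $c_1(F)=0$ and $\chi(F)=1$, the sheaf $F$ is
then $\cO$ or $\cO(K)$. Thus there is exactly one further factor $G$, and
$c_1(G)=c_1(L) \neq 0$. By \eqref{eq:nohom}, $G$ is the first term of the
filtration. Since $H^1(\cO)=H^1(\cO(K))=0$, we obtain an exact sequence
\begin{equation}\label{eq:ext}
0 \to G \to E \to \cO^{\oplus i} \oplus \cO(K)^{\oplus j} \to 0.
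\end{equation}

The simple objects $G$, $\cO$, $\cO(K)$ are pairwise non-isomorphic. By Serre
duality, both $\Ext^1(\cO,G)$ and $\Ext^1(\cO(K),G)$ therefore have dimension
$m:=-\chi(G)$. Condition \eqref{eq:nohom} says that the connecting maps
$$
\CC^i \to \Ext^1(\cO,G), \qquad \CC^j \to \Ext^1(\cO(K),G)
$$
are injective. Hence $i,j \leq m$. Conversely, for any
$0 \leq i',j' \leq m$, there is an extension $E'$ of
$\cO^{\oplus i'} \oplus \cO(K)^{\oplus j'}$ by $G$ which satisfies
\eqref{eq:nohom}.

We claim that $E'$ is $(H,\gamma)$-stable if $\gamma$ is close to $\alpha$
and $\nu_\gamma(G)=1-\varepsilon$ with $\varepsilon>0$. Note that
$E' \in \cC$. Let $F \subset E'$ be saturated with $\mu_H(F)=0$. If
$\nu_\alpha(F)<\nu_\alpha(E')$, this inequality persists for $\gamma$, since
$S_H(v(E'))$ is finite. Otherwise $F$ is a subobject of $E'$ in $\cC$. A
simple subobject of $F$ is neither $\cO$ nor $\cO(K)$, so it maps to zero in
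$E'/G$ and equals $G$. Then $F/G$ is a direct sum of copies of $\cO$ and
$\cO(K)$, and
$$
\nu_\gamma(F)=1-\varepsilon\frac{\rk G}{\rk F}
<1-\varepsilon\frac{\rk G}{\rk E'}=\nu_\gamma(E').
$$
This proves the claim.

So $v(G)+i'e_0+j'e_1$ is realizable for all $0 \leq i',j' \leq m$. By
\eqref{eq:ext}, $\chi=i+j-m$. The choice
$(i',j')=(m-j,m-i)=(i-\chi,j-\chi)$ gives (1). If $\chi<0$, then $i,j<m$, and
the choices $(i+1,j)$ and $(i,j+1)$ give (2).
\end{proof}

\subsection{Reduction to the case $c_1=0$}

\begin{lem}\label{lem:twist}
Let $v=[r,L,\chi]$ be primitive with $r>0$ and $r \nmid c_1(L)$. After a
twist, $v$ satisfies \eqref{eq:hyp} and $(L^2) \geq -r^2$.
\end{lem}

\begin{proof}
The lattice $U \oplus E_8(-1)$ is generated by primitive isotropic vectors,
namely the standard basis $u_1,u_2$ of $U$ and the vectors
$u_1-\frac{(\eta^2)}{2}u_2+\eta$ with $\eta \in E_8(-1)$. As it is
unimodular, there is a primitive isotropic $f$ such that $r$ does not divide
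$a:=(L,f)$, and twists change $a$ by arbitrary multiples of $r$. Replacing
$f$ by $-f$ if necessary, we arrange $0<a \leq \frac{r}{2}$.

Extend $f$ to a basis $f,g,\dots$ of $\NSf(X)$ with $(f,g)=0$, and let $b$ be
the coefficient of $g$ in $c_1(L)$. The twist by $kg$ fixes $a$ and replaces
$b$ by $b+kr$. By the Chinese remainder theorem, we arrange that every prime
which divides both $a$ and $b$ divides $r$. The twist by $kf$ fixes $a$ and
$b$, and adds $2kra$ to $(L^2)$. So we can also arrange
$-r^2 \leq -2ra \leq (L^2)<0$. Finally, a prime which divides $c_1(L)$
divides $a$ and $b$, hence $r$. Since $v$ is primitive, it does not divide
$r-\chi$.
\end{proof}

We now prove Theorem \ref{thm:positive} for $v=[r,L,\chi]$ by induction on
$r$. By \eqref{eq:-2}, we may assume $\langle v^2 \rangle \geq -2$. If
$r \mid c_1(L)$, in particular if $r=1$, a twist gives $c_1(L)=0$. This case
is Proposition \ref{prop:zero} below. Otherwise $r \geq 2$, and we take $v$
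as in Lemma \ref{lem:twist}. We distinguish two cases.

\smallskip
(1) Assume that $\chi>0$. Then $s=r-2\chi<r$, and
$rs=\langle v^2 \rangle-(L^2) \geq 0$ since $(L^2) \leq -2$. If $s=0$, then
$\langle v^2 \rangle=-2$, so $v$ is not admissible. It is not realizable
either, by Proposition \ref{prop:ext}~(1). If $s>0$, we set
$$
v':=v-\chi(e_0+e_1)=[s,L-\chi K,-\chi].
$$
Since $s+\chi=r-\chi$, the class $v'$ also satisfies \eqref{eq:hyp}, and the
same operation takes $v'$ back to $v$. By Proposition \ref{prop:ext}~(1), $v$
is realizable if and only if $v'$ is. Moreover
$\langle v'^2 \rangle=\langle v^2 \rangle$ and $s \equiv r \mod 2$, and for
even $r$ we have $(L-\chi K)-\frac{s}{2}K=L-\frac{r}{2}K$. Hence $v$ is
admissible if and only if $v'$ is. The induction hypothesis for $v'$ finishes
this case.

\smallskip
(2) Assume that $\chi \leq 0$. We show that $v$ is both admissible and
realizable. From $(L^2) \geq -r^2$ we get
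$$
\langle v^2 \rangle=(L^2)+r^2-2r\chi \geq -2r\chi \geq 0.
$$
If $\langle v^2 \rangle=0$, then $\chi=0$, so $r$ and $c_1(L)$ are not both
divisible by 2. Hence $v$ is admissible. The classes $v-e_0$ and $v-e_1$ have
rank $r-1$ and Euler characteristic $\chi-1<0$. They satisfy \eqref{eq:hyp},
so they are primitive, and their square is
$$
\langle v^2 \rangle+2\chi-1 \geq -2(r-1)\chi-1 \geq -1.
$$
Their determinants differ by $K$, so at least one of them is admissible. That
one is realizable by the induction hypothesis, and then $v$ is realizable by
Proposition \ref{prop:ext}~(2).

\subsection{The case $c_1=0$}

For $r=2$ and $\chi=1$, the sheaves constructed below are those which define
the $(-1)$-reflection in \cite{Y:twist1}.

\begin{prop}\label{prop:zero}
Let $v=[r,L,\chi]$ be primitive with $r>0$, $L \in \{0,K\}$ and
$\langle v^2 \rangle \geq -2$. If $v \ne [2,0,1]$, then $v$ is admissible and
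realizable. The class $[2,0,1]$ is neither.
\end{prop}

\begin{proof}
Here $\gcd(r,\chi)=1$ and $\langle v^2 \rangle=rs$. If $r=1$, then
$\chi \leq 1$. So $v$ is admissible, and it is the class of $I_Z(L)$ for a
subscheme $Z$ of length $1-\chi$. Let $r \geq 2$. Then $rs \geq -2$ and
$s \equiv r \mod 2$ give $s \geq 0$, with equality only for $(r,\chi)=(2,1)$.
Hence $v$ is admissible unless $v=[2,0,1]$.

Assume that $v \ne [2,0,1]$, and set $n:=r-\chi=\frac{r+s}{2}$. There are
integers $i,j$ with
$$
i+j=r, \qquad 0 \leq i,j \leq n, \qquad jK=L.
$$
Indeed, if $s>0$, one of $j=\lfloor r/2 \rfloor$ and
$j=\lfloor r/2 \rfloor+1$ works. If $v=[2,K,1]$, we take $i=j=1$. Choose
linear forms $\phi_1,\dots,\phi_n$ on $\CC^i$, any $i$ of which are
independent, and $\psi_1,\dots,\psi_n$ on $\CC^j$, any $j$ of which are
independent. Let $Z=\{z_1,\dots,z_n\}$ consist of distinct points, and
trivialize $\cO(K)$ on $Z$. Using the form $(\phi_l,\psi_l) \neq 0$ at $z_l$,
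we get a surjection onto $\cO_Z$ with kernel
$$
E:=\ker\bigl(\cO^{\oplus i} \oplus \cO(K)^{\oplus j} \to \cO_Z\bigr).
$$
Then $v(E)=v$, and $E$ is $\mu_H$-semi-stable for every $H$.

A saturated subsheaf of slope 0 of the $\mu_H$-polystable bundle
$\cO^{\oplus i} \oplus \cO(K)^{\oplus j}$ is a direct summand
\cite[Cor.~1.6.11]{HL}. So a saturated $F \subset E$ of slope 0 has the form
$$
F=E \cap \bigl((V \otimes \cO) \oplus (W \otimes \cO(K))\bigr),
$$
where $V \subset \CC^i$ and $W \subset \CC^j$ have dimensions $p$ and $q$,
and $0<p+q<r$. We have $\chi(F)=p+q-k$, where $k$ is the number of $l$ such
that $(\phi_l,\psi_l)$ is non-zero on $V \oplus W$. If $p>0$, at most $i-p$
of the $\phi_l$ vanish on $V$, and so
$$
ik \geq i(n-i+p)=np+(n-i)(i-p) \geq np.
$$
The inequality $ik \geq np$ is trivial for $p=0$. In the same way
$jk \geq nq$. Adding these, we get
$$
\frac{\chi(F)}{\rk F}=1-\frac{k}{p+q} \leq 1-\frac{n}{r}=\frac{\chi}{r}.
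$$
Equality is excluded by $\gcd(r,\chi)=1$. Hence $E$ is $(H,0)$-stable.

Finally, suppose that $E$ is $(H,\alpha)$-stable of class $[2,0,1]$. Since
$\nu_\alpha(E)=\frac12<\nu_\alpha(\cO)$, we have $H^0(E)=0$. Then $\chi(E)=1$
and Serre duality give a non-zero map $E \to \cO(K)$. By stability, its image
has slope 0, so it is $I_Z(K)$ for a finite subscheme $Z$, and
$\chi(I_Z(K))>\frac12$. Thus the map is surjective. Its kernel has class
$[1,K,0]$, so it is $I_z(K)$ for a point $z$. But
$\Ext^1(\cO(K),I_z(K))=H^1(I_z)=0$. Hence $E$ splits, a contradiction.
\end{proof}

This proves Theorem \ref{thm:positive}, and with it Theorem \ref{thm:main}
for $r>0$.

\subsection{Rank 0 case}

Let $v=[0,L,\chi]$ be primitive with $L$ non-zero and effective, and let $H$
be any polarization. We recall the linear systems on $X$
\cite[Ch.~VIII, Sects.~16, 17]{BHPV}. Let $A \neq 0$ be an effective divisor,
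and let $k_A$ be the largest integer dividing $c_1(A)$. If $(A^2)>0$, then
$A$ is ample and $\dim|A|=(A^2)/2$. Otherwise $(A^2)=0$, and $A$ is supported
on fibers of an elliptic fibration $X \to \mathbb{P}^1$. This fibration has
exactly two multiple fibers $2F_1$ and $2F_2$, with $K=F_1-F_2$ and
$c_1(A)=k_Ac_1(F_1)$. Its fibers are irreducible as $X$ is unnodal, so
$\dim|A| \leq k_A/2$. In both cases
\begin{equation}\label{eq:dim}
\dim|A| \leq (A^2)/2+k_A-1.
\end{equation}

Assume first that $(L^2)>0$, so that $v$ is admissible. If $L=A+B$ with $A$
and $B$ non-zero and effective, then $(A,B)>0$ by the Hodge index theorem.
Hence $(A,B) \geq k_Ak_B>k_A+k_B-2$, and \eqref{eq:dim} gives
$\dim|A|+\dim|B|<\dim|L|$. Only finitely many classes $A$ occur, so $|L|$
contains an integral curve. A line bundle of Euler characteristic $\chi$ on
this curve is a stable sheaf of class $v$.

For $(L^2)=0$ we use the following known fact (\cite{Atiyah}, \cite{BK}). We
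include the standard argument.

\begin{lem}\label{lem:genus1}
Let $C$ be an integral projective curve of arithmetic genus 1, and let $d>0$
be prime to $\chi$. Then $C$ carries a stable vector bundle of rank $d$ and
Euler characteristic $\chi$.
\end{lem}

\begin{proof}
This is clear for $d=1$. For $d>1$, write
$(d,\chi)=(d_1,\chi_1)+(d_2,\chi_2)$ with $d_1,d_2>0$ and
$d_1\chi_2-d_2\chi_1=1$. By induction there are stable bundles $E_1,E_2$ with
these invariants. Since $\chi(E_2^\vee \otimes E_1)=-1$, there is a non-split
extension $0 \to E_1 \to E \to E_2 \to 0$. The additive function
$\theta(F):=d\,\chi(F)-\chi \rk F$ is integer valued, with $\theta(E_1)=-1$
and $\theta(E_2)=1$. By stability, $\theta \leq -1$ on non-zero subsheaves of
$E_1$, and $\theta \leq 0$ on proper subsheaves of $E_2$. So a subsheaf
$F \subset E$ with $\theta(F)>0$ would split the extension. Hence $E$ is
semi-stable, and it is stable because $\gcd(d,\chi)=1$.
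\end{proof}

Assume now that $(L^2)=0$, and set $k:=k_L$. Then $\gcd(k,\chi)=1$, and $L$
is $kF_1$ or $kF_1+K$. If $k$ is odd, then $v$ is admissible and $L$ is
$kF_1$ or $kF_2$. We apply Lemma \ref{lem:genus1} to $F_1$ or $F_2$, with
$d=k$. If $k$ is even, then $v$ is admissible exactly when $L=kF_1$. In that
case we apply the lemma to a smooth fiber, with $d=k/2$.

Conversely, let $k$ be even and let $E$ be semi-stable of class $v$. Since
$(L,F_1)=0$, it is supported on fibers. So $c_1$ of every subsheaf is a
multiple of $c_1(F_1)$, and $E$ is stable by $\gcd(k,\chi)=1$. Its support is
therefore connected. Hence $L$ is a multiple of $F_1$, of $F_2$, or of a
fiber. As $k$ is even, each possibility gives $L=kF_1$. This completes the
proof of Theorem \ref{thm:main}. \qed

\section{Appendix}

We prove Proposition \ref{prop:indep}. Throughout, $v$ is a primitive class
of positive rank. We say that $v$ is \emph{realized at $H$} if it is the
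class of an $(H,\alpha)$-stable sheaf for some $\alpha$. Such an $\alpha$ may
be taken general, since stability is open in $\alpha$. The proposition is the
combination of the two lemmas below.

We use the virtual Poincar\'e polynomial $P$, extended to stacks of finite
type with affine stabilizers \cite[Sect.~3]{Br}. It takes values in $\QQ(t)$,
is additive for stratifications and multiplicative for products, and
satisfies $P([Y/GL_N])=P(Y)/P(GL_N)$. It vanishes only on the empty stack,
because $\deg P(Y)=2\dim Y$ for a non-empty variety $Y$. We set
$q:=P(\mathbb{A}^1)=t^2$.

\begin{lem}\label{lem:alpha}
If $v$ is realized at $H$, then it is the class of an $(H,\alpha)$-stable
sheaf for every general $\alpha$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the monoid consisting of $0$ and the classes of
$\mu_H$-semi-stable sheaves of slope $\mu_H(v)$. For $0 \ne w \in \Gamma$,
the stack $\cN(w)$ of $\mu_H$-semi-stable sheaves of class $w$ is of finite
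type \cite[Thm.~3.3.7]{HL}. Let $\cM^\alpha(w)$ be the open substack of
$(H,\alpha)$-semi-stable sheaves.

Stratify $\cN(w)$ by the classes $w_1,\dots,w_n \in \Gamma$ of the
Harder-Narasimhan factors $E_1,\dots,E_n$ for $(H,\alpha)$, where
$\nu_\alpha(w_1)>\dots>\nu_\alpha(w_n)$. As $K$ is numerically trivial,
$$
\Ext^2(E_j,E_i)=\Hom(E_i,E_j(K))^\vee=0 \qquad (i<j).
$$
If $F$ is the $(j-1)$-st term of the filtration, the choices of the $j$-th
term thus form a vector bundle stack over the pairs $(F,E_j)$. Its fiber
$[\Ext^1(E_j,F)/\Hom(E_j,F)]$ has dimension
$\langle w_1+\dots+w_{j-1},w_j \rangle$. Hence, as in
\cite[Sect.~3.2]{Y:chamber} and \cite[Sect.~6.4]{Joyce},
\begin{equation}\label{eq:HN}
P(\cN(w))=
\sum_{\substack{w_1+\dots+w_n=w\\ \nu_\alpha(w_1)>\dots>\nu_\alpha(w_n)}}
q^{\sum_{i<j}\langle w_i,w_j \rangle}\prod_{i=1}^n P(\cM^\alpha(w_i)).
\end{equation}

Consider the $\QQ(t)$-algebra with basis $x^w$ ($w \in \Gamma$) and product
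$x^wx^{w'}=q^{\langle w,w' \rangle}x^{w+w'}$. It is commutative, since the
pairing is symmetric. Let $R$ be its quotient by the ideal spanned by the
$x^w$ with $v-w \notin \Gamma$. By taking direct sums, we see that the
remaining $w$ lie in the finite set $S_H(v) \cup \{0,v\}$. For $w \ne 0$, the
element $x^w$ is nilpotent in $R$. In $R$, the equations \eqref{eq:HN} become
$$
1+\sum_{w \ne 0}P(\cN(w))x^w=
\prod_{c \in \QQ}\Bigl(1+\sum_{\nu_\alpha(w)=c}P(\cM^\alpha(w))x^w\Bigr).
$$
Take logarithms and compare the coefficients of $x^v$. On the right, only the
factor with $c=\nu_\alpha(v)$ contributes. For a general $\alpha$ this factor
is $1+P(\cM^\alpha(v))x^v$, so the coefficient is $P(\cM^\alpha(v))$. The
left side does not involve $\alpha$. So if $\cM^\alpha(v)$ is non-empty for
one general $\alpha$, it is non-empty for all of them.
\end{proof}

\begin{lem}\label{lem:H}
If $v$ is realized at $H_0$, then it is realized at every ample
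$\QQ$-divisor $H_1$.
\end{lem}

\begin{proof}
Set $H_t:=(1-t)H_0+tH_1$, and let $S$ be the finite set which Lemma
\ref{lem:finite} attaches to this segment. Let $S^+$ be the set of $w \in S$
with $(\delta(w),H_1)>0$. Let $T \subset \QQ$ be the finite set consisting of
1 and the zeros in $[0,1]$ of the functions $t \mapsto (\delta(w),H_t)$,
$w \in S^+$. It suffices to prove the following: if $v$ is realized at $H_a$
for a rational $a \in [0,1)$, then it is realized at $H_b$ for some $b \in T$
with $b>a$.

Note that adding $\gamma$ to $\alpha$ adds $(\delta(w),\gamma)$ to
$\nu_\alpha(w)-\nu_\alpha(v)$. Take $\alpha$ general for $v$ and $H_a$, and
close to $NH_1$ with $N \gg 0$. Then $\nu_\alpha(w)>\nu_\alpha(v)$ for all
$w \in S^+$. By Lemma \ref{lem:alpha}, there is an $(H_a,\alpha)$-stable
sheaf $E$ of class $v$.

Let $F \subset E$ be saturated. If $(\delta(F),H_1) \leq 0$, then
$(\delta(F),H_t) \leq 0$ for all $t \in [a,1]$. If $(\delta(F),H_1)>0$, then
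$(\delta(F),H_a)<0$, since equality would give $v(F) \in S^+$ and $F$ would
destabilize $E$. By Grothendieck's lemma \cite[Lem.~1.7.9]{HL}, saturated
subsheaves of $E$ whose $H_1$-slope is bounded below form a bounded family.
So the subsheaves of the second kind have finitely many classes. Hence there
is a largest $b \in (a,1]$ such that $(\delta(F),H_b) \leq 0$ for all
saturated $F$. This number is rational, $E$ is $\mu_{H_b}$-semi-stable, and
$b \in T$.

Finally let $F$ be saturated with $(\delta(F),H_b)=0$, so that $v(F) \in S$.
By $(H_a,\alpha)$-stability, either $(\delta(F),H_a)<0$, or
$(\delta(F),H_a)=0$ and $\nu_\alpha(F)<\nu_\alpha(E)$. Since $S$ is finite,
$E$ is $(H_b,\alpha+N'H_a)$-stable for $N' \gg 0$.
\end{proof}

\begin{thebibliography}{00}

\bibitem{Atiyah}
M.\ F.\ Atiyah,
{\it Vector bundles over an elliptic curve,}
Proc. London Math. Soc. (3) {\bf 7} (1957), 414--452.

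\bibitem{BHPV}
W.\ Barth, K.\ Hulek, C.\ Peters and A.\ Van de Ven,
{\it Compact complex surfaces,}
2nd ed., Springer, Berlin, 2004.

\bibitem{Br}
T.\ Bridgeland,
{\it An introduction to motivic Hall algebras,}
Adv. Math. {\bf 229} (2012), 102--138, arXiv:1002.4372.

\bibitem{BK}
I.\ Burban and B.\ Kreu{\ss}ler,
{\it Derived categories of irreducible projective curves of arithmetic genus
one,}
Compositio Math. {\bf 142} (2006), 1231--1262.

\bibitem{Hauzer}
M.\ Hauzer,
{\it On moduli spaces of semistable sheaves on Enriques surfaces,}
Ann. Polon. Math. {\bf 99} (2010), 305--321, arXiv:1003.5857.

\bibitem{HL}
D.\ Huybrechts and M.\ Lehn,
{\it The geometry of moduli spaces of sheaves,}
2nd ed., Cambridge University Press, Cambridge, 2010.

\bibitem{Joyce}
D.\ Joyce,
{\it Configurations in abelian categories. IV. Invariants and changing
stability conditions,}
Adv. Math. {\bf 217} (2008), 125--204, arXiv:math/0410268.

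\bibitem{Kim}
H.\ Kim,
{\it Stable vector bundles of rank 2 on Enriques surfaces,}
J. Korean Math. Soc. {\bf 43} (2006), 765--782.

\bibitem{LZ}
C.\ Li and X.\ Zhao,
{\it Birational models of moduli spaces of coherent sheaves on the projective
plane,}
Geom. Topol. {\bf 23} (2019), 347--426, arXiv:1603.05035.

\bibitem{Markman}
E.\ Markman,
{\it Brill-Noether duality for moduli spaces of sheaves on K3 surfaces,}
J. Algebraic Geom. {\bf 10} (2001), 623--694, arXiv:math/9901072.

\bibitem{MW}
K.\ Matsuki and R.\ Wentworth,
{\it Mumford-Thaddeus principle on the moduli space of vector bundles on an
algebraic surface,}
Internat. J. Math. {\bf 8} (1997), 97--148.

\bibitem{N}
H.\ Nuer,
{\it A note on the existence of stable vector bundles on Enriques surfaces,}
Selecta Math. (N.S.) {\bf 22} (2016), 1117--1156, arXiv:1406.3328.

\bibitem{NY}
H.\ Nuer and K.\ Yoshioka,
{\it MMP via wall-crossing for moduli spaces of stable sheaves on an Enriques
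surface,}
Adv. Math. {\bf 372} (2020), 107283, arXiv:1901.04848.

\bibitem{Y:chamber}
K.\ Yoshioka,
{\it Chamber structure of polarizations and the moduli of stable sheaves on a
ruled surface,}
Internat. J. Math. {\bf 7} (1996), 411--431.

\bibitem{Y:refl}
K.\ Yoshioka,
{\it Some examples of Mukai's reflections on K3 surfaces,}
J. Reine Angew. Math. {\bf 515} (1999), 97--123.

\bibitem{Y:twist1}
K.\ Yoshioka,
{\it Twisted stability and Fourier-Mukai transform I,}
Compositio Math. {\bf 138} (2003), 261--288.

\bibitem{Y:note}
K.\ Yoshioka,
{\it A note on stable sheaves on Enriques surfaces,}
Tohoku Math. J. (2) {\bf 69} (2017), 369--382, arXiv:1410.1794.

\end{thebibliography}
\end{document}
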